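\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dimM}{\operatorname{\overline{\dim}_{\mathrm M}}}
\newcommand{\dimp}{\operatorname{\dim_{\mathrm P}}}
\newcommand{\BDim}{\operatorname{\overline{Dim}}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\epsilon}
\renewcommand{\d}{\mathrm{d}}

\title{A Short Proof of the Packing Dimension Formula\\ for L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Khoshnevisan, Schilling and Xiao (2012) expressed the upper Minkowski
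    and packing dimensions of the image of a Borel set under a general
    L\'evy process as dimension profiles. We give a short proof of their
    theorem, which needs neither stopping times, nor packing measures,
    nor the extraction of a compact subset.
\end{abstract}

\section{Introduction}

Let $X:=\{X(t)\}_{t\ge0}$ be an $\R^d$-valued L\'evy process. Thus $X$
starts at the origin, its increments are independent and stationary, and,
after a null set has been discarded, all of its paths are right continuous
and have left limits. We are interested in the packing dimension
$\dimp X(F)$ and the upper Minkowski dimension $\dimM X(F)$ of the image of
a nonrandom set $F\subseteq\R_+:=[0,\infty)$.

For an isotropic stable process of index $\alpha\le d$, it follows from the
work of Perkins and Taylor \cite{PT} that $\dimp X(F)=\alpha\dimp F$ a.s.
Talagrand and Xiao \cite{TX} found that $\dimp F$ does not determine the
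answer for linear Brownian motion. Xiao \cite{Xiao} then solved that case by
means of the packing dimension profiles of Falconer and Howroyd \cite{FH};
see also Howroyd \cite{Howroyd}. Finally, Khoshnevisan, Schilling and Xiao
\cite{KSX} built two profiles $\BDim_\kappa$ and $\Dim_\kappa$ from the
small-ball probabilities $\kappa$ of an arbitrary L\'evy process, and proved
that for every bounded Borel set $F\subseteq\R_+$,
\begin{equation}\label{eq:KSX}
    \dimM X(F)=\BDim_\kappa F\quad\text{and}\quad
    \dimp X(F)=\Dim_\kappa F\qquad\text{a.s.}
\end{equation}
Their proof has two difficult steps.
\begin{description}
\item[Step 1.] The upper bound on $\dimM X(F)$ comes from a hitting
    estimate for the process started from Lebesgue measure. This requires a
    strong Markov property under a $\sigma$-finite law, applied at a hitting
    time that is constrained by $F$.
\item[Step 2.] The lower bound on $\dimp X(F)$ starts from a compact subset
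    of $F$ all of whose portions have large profile. When $F$ is not
    closed, its construction is a long adaptation of
    \cite[Theorem 22]{Howroyd}, which rests on packing measures; the details
    are left out of \cite{KSX}. A category argument is then carried out in
    the closure of the random image, after a correction for jumps.
\end{description}
Falconer \cite{Fal17,Fal21} has since simplified the theory of profiles, for
projections and H\"older images, by means of capacities. His treatment of
Borel sets in \cite[Proposition 3.3]{Fal17} still appeals to Howroyd's
theorem for the compact subset, and he remarks there that he knows of no
simple direct proof.

The goal of this paper is a complete proof of \eqref{eq:KSX} that avoids
both steps. In place of Step 1, we observe $X$ at finitely many times and
count the times at which it enters a new cube of a grid (Lemma
\ref{lem:count}). In place of Step 2, we write $F$ as a continuous image of
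a Polish space and apply Baire's theorem in that space (Lemma
\ref{lem:Baire}). This produces countably many nonrandom compact sets to
which the first formula in \eqref{eq:KSX} can be applied. These sets need
not lie inside $F$, and that is why they are easy to find.

The ingredients have predecessors. Bounding the energy of a first-entrance
distribution is a classical idea; see Benjamini, Pemantle and Peres
\cite{BPP}. It also underlies Step 1, where an estimate equivalent to Lemma
\ref{lem:count} is obtained. The use of category for packing dimension goes
back to Tricot \cite{Tricot}, and the removal of all small open portions is
the usual way to treat closed sets \cite{TX,Fal17}. Performing that removal
in a parameter space is a device of descriptive set theory; compare
Solecki's work \cite{Solecki} on covering analytic sets by closed sets. The
two easier inequalities in \eqref{eq:KSX} are proved as in \cite{KSX}, except
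that we use the Cauchy--Schwarz inequality, as Falconer does in
\cite[Lemma 2.2]{Fal17}, where \cite{KSX} quotes \cite[Theorem 4.1]{KX}.

The proof gives the second formula in \eqref{eq:KSX} for all analytic sets,
bounded or not. As an illustration we record the stable case, which for
Borel sets is due to \cite{KSX}. Here $\Dim_s$ is the $s$-dimensional packing
dimension profile, in the form recalled in Section \ref{sec:profiles}.

\begin{corollary}\label{co:stable}
    If $X$ is an isotropic stable process in $\R^d$ of index
    $\alpha\in(0,2]$, then for every nonrandom analytic set
    $F\subseteq\R_+$,
    \begin{equation}
        \dimp X(F)=\alpha\Dim_{d/\alpha}F\qquad\text{a.s.}
    \end{equation}
\end{corollary}

\section{Preliminaries and the main result}

This section contains the definitions, the one deterministic lemma that we
need, and the statement of the theorem. We use the conventions
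$\sup\varnothing:=0$ and $\inf\varnothing:=\infty$, and every dimension of
the empty set is $0$.

\subsection{Dimensions and dimension profiles}\label{sec:profiles}

Write $|\cdot|$ for the $\ell^\infty$ norm on $\R^d$. An \emph{$\e$-cube} is
a set of the form $\e(k+[0,1)^d)$ with $k\in\mathbf{Z}^d$, and $N_\e(A)$
denotes the number of $\e$-cubes that meet $A\subseteq\R^d$. For bounded $A$,
\begin{equation}
    \dimM A:=\varlimsup_{\e\downarrow0}\frac{\log N_\e(A)}{\log(1/\e)}.
\end{equation}
This number does not change if $A$ is replaced by its closure $\overline A$,
or if $\e$ is restricted to the values $2^{-n}$. For arbitrary $A$ we have
Tricot's formula, which may be taken as the definition of packing dimension:
\begin{equation}\label{eq:Tricot}
    \dimp A=\inf\Big\{\sup_{n\ge1}\dimM A_n:\
    A\subseteq\bigcup_{n\ge1}A_n,\ \text{each $A_n$ bounded}\Big\}.
\end{equation}
See \cite{Fal90,Tricot} for these standard facts.

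The paths of $X$ are bounded on bounded sets, and right continuity makes $X$
jointly measurable. For $\e>0$ and $t\ge0$ put
\begin{equation}
    \kappa_\e(t):=\Pp\{|X(t)|<\e\}.
\end{equation}
Given a Borel set $F\subseteq\R$, let $\mathcal P(F)$ be the set of Borel
probability measures $\nu$ on $\R$ with $\nu(F)=1$, and define
\begin{equation}
    I_\e(\nu):=\iint\kappa_\e(|t-s|)\,\nu(\d s)\,\nu(\d t),
    \qquad Z_\e(F):=\inf_{\nu\in\mathcal P(F)}I_\e(\nu).
\end{equation}

\begin{definition}[\cite{KSX}]\label{def:profiles}
    The \emph{box-dimension profile} of a Borel set $F\subseteq\R$ is
    \begin{equation}\label{eq:BDim}
        \BDim_\kappa F:=\sup\Big\{\eta>0:\
        \varliminf_{\e\downarrow0}\e^{-\eta}Z_\e(F)=0\Big\}.
    \end{equation}
    The \emph{packing dimension profile} of any set $F\subseteq\R$ is
    \begin{equation}\label{eq:Dim}
        \Dim_\kappa F:=\inf\Big\{\sup_{n\ge1}\BDim_\kappa F_n:\
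        F\subseteq\bigcup_{n\ge1}F_n,\
        \text{each $F_n$ bounded and Borel}\Big\}.
    \end{equation}
\end{definition}

Both profiles are monotone in $F$. Since countably many countable covers can
be merged into one,
\begin{equation}\label{eq:sigma}
    \Dim_\kappa\bigcup_{n\ge1}G_n=\sup_{n\ge1}\Dim_\kappa G_n.
\end{equation}
When $\kappa_\e(t)$ is replaced by $\min\{1,(\e/t)^s\}$, Definition
\ref{def:profiles} yields the $s$-dimensional profiles $\BDim_s$ and
$\Dim_s$ in their capacity form \cite{Fal17,Fal21}. These appear only in
Corollary \ref{co:stable}.

\subsection{A relation to Baire category}

A set $F\subseteq\R$ is \emph{analytic} if $F=f(Y)$, where $Y$ is a Polish
space and $f:Y\to\R$ is continuous. Every Borel set is analytic
\cite[Theorem 13.7]{Kechris}; we recall the reason. Open and closed subsets
of $\R$ are themselves Polish. If $F_n=f_n(Y_n)$, then $\bigcup_nF_n$ is a
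continuous image of the disjoint sum of the $Y_n$, and $\bigcap_nF_n$ is a
continuous image of the closed subspace $\{y:f_1(y_1)=f_2(y_2)=\cdots\}$ of
$\prod_nY_n$. So the analytic sets with analytic complement form a
$\sigma$-algebra that contains the open sets.

\begin{lemma}\label{lem:Baire}
    Let $F\subseteq\R_+$ be analytic and $0\le\gamma<\Dim_\kappa F$. Then
    there is a countable family $\mathcal H$ of compact subsets of $\R_+$
    such that:
    \begin{itemize}
    \item[\textup{(i)}] $\BDim_\kappa H>\gamma$ for every $H\in\mathcal H$;
    \item[\textup{(ii)}] whenever closed sets $C_1,C_2,\ldots$ cover $F$,
        one of them contains a member of $\mathcal H$.
    \end{itemize}
\end{lemma}

\begin{proof}
    Write $F=f(Y)$ as above. Since $f$ is continuous, $Y$ has a countable
    base $\mathcal U$ such that $f(U)$ is bounded for every
    $U\in\mathcal U$. Call $S\subseteq Y$ \emph{small} if
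    $\Dim_\kappa f(S)\le\gamma$. By \eqref{eq:sigma}, the union $V$ of the
    small members of $\mathcal U$ is small. As $Y$ is not small, the closed
    set $Y_0:=Y\setminus V$ is nonempty. Define
    \begin{equation}
        \mathcal H:=\Big\{\overline{f(U\cap Y_0)}:\
        U\in\mathcal U,\ U\cap Y_0\ne\varnothing\Big\}.
    \end{equation}

    If $U\in\mathcal U$ meets $Y_0$, then $U$ is not small. Neither is
    $U\cap Y_0$, because $U\subseteq(U\cap Y_0)\cup V$. The compact set
    $H:=\overline{f(U\cap Y_0)}$ covers $f(U\cap Y_0)$ by itself, so
    $\BDim_\kappa H\ge\Dim_\kappa f(U\cap Y_0)>\gamma$. This is (i).

    In (ii), the closed sets $f^{-1}(C_n)$ cover the nonempty Polish space
    $Y_0$. By Baire's theorem, some $f^{-1}(C_n)$ contains a nonempty set
    $U\cap Y_0$ with $U\in\mathcal U$. Since $C_n$ is closed, it contains
    $\overline{f(U\cap Y_0)}$.
\end{proof}

\subsection{The main result and proof of the corollary}

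For bounded Borel sets, the following is Theorem 2.7 of \cite{KSX}.

\begin{theorem}\label{th:main}
    Let $X$ be any L\'evy process in $\R^d$, and let $F\subseteq\R_+$ be
    nonrandom. If $F$ is bounded and Borel, then
    \begin{equation}\label{eq:dimM}
        \dimM X(F)=\BDim_\kappa F\qquad\text{a.s.}
    \end{equation}
    If $F$ is analytic, and in particular if $F$ is Borel, then
    \begin{equation}\label{eq:dimp}
        \dimp X(F)=\Dim_\kappa F\qquad\text{a.s.}
    \end{equation}
\end{theorem}

The proof occupies Section \ref{sec:proof}. The corollary follows by the
scaling computation of \cite{KSX}.

\begin{proof}[Proof of Corollary \ref{co:stable}]
    The vector $X(1)$ has a bounded continuous density that is positive at
    the origin, and $X(t)$ has the law of $t^{1/\alpha}X(1)$. Hence
    $\kappa_\e(t)$ lies between two positive constant multiples of
    $\min\{1,(\e^\alpha/t)^{d/\alpha}\}$. It follows that
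    $\BDim_\kappa=\alpha\BDim_{d/\alpha}$, and so
    $\Dim_\kappa=\alpha\Dim_{d/\alpha}$. Now apply \eqref{eq:dimp}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Every set $G\subseteq\R_+$ has a nonrandom countable subset $D_G$ such that
\begin{equation}\label{eq:dense}
    X(G)\subseteq\overline{X(D_G)}\qquad\text{for every path.}
\end{equation}
Indeed, take a countable dense subset of $G$, and add each $t\in G$ for which
some interval $(t,t+\delta)$ misses $G$. These intervals are disjoint, so
only countably many points are added. Every other point of $G$ is a limit
from the right of points of $D_G$, and \eqref{eq:dense} follows from right
continuity.

The next lemma is the only place where we use the independence of the
increments.

\begin{lemma}\label{lem:count}
    Let $D$ be a nonempty countable subset of a Borel set $F\subseteq\R_+$.
    Then for all $\e>0$,
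    \begin{equation}
        \E\,N_\e(X(D))\le\frac{2\cdot3^d}{Z_\e(F)}.
    \end{equation}
\end{lemma}

\begin{proof}
    By monotone convergence we may assume that $D$ is finite. Call $s\in D$
    \emph{new} if the $\e$-cube that contains $X(s)$ contains no $X(u)$ with
    $u\in D$ and $u<s$. Let $w(s):=\Pp\{s\text{ is new}\}$. There is exactly
    one new time for each cube that meets $X(D)$, so
    \begin{equation}
        W:=\sum_{s\in D}w(s)=\E\,N_\e(X(D)).
    \end{equation}

    Fix $t\in D$. For $s\le t$, the event $\{s\text{ is new}\}$ is
    independent of $X(t)-X(s)$. Moreover, the ball of radius $\e$ about
    $X(t)$ meets at most $3^d$ of the $\e$-cubes. Therefore,
    \begin{equation}
        \sum_{s\in D,\ s\le t}w(s)\,\kappa_\e(t-s)
        =\E\,\#\big\{s\in D:\ s\le t,\ s\text{ is new},\
        |X(t)-X(s)|<\e\big\}\le3^d.
    \end{equation}
    Let $\nu\in\mathcal P(F)$ give mass $w(s)/W$ to each $s\in D$. By
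    symmetry,
    \begin{equation}
        Z_\e(F)\le I_\e(\nu)\le\frac{2}{W^2}\sum_{t\in D}w(t)
        \sum_{s\in D,\ s\le t}w(s)\,\kappa_\e(t-s)\le\frac{2\cdot3^d}{W},
    \end{equation}
    which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}: \eqref{eq:dimM}]
    We may assume that $F\ne\varnothing$. Let $\eta>\BDim_\kappa F$. Then
    $\varliminf_{\e\downarrow0}\e^{-\eta}Z_\e(F)>0$, so Lemma
    \ref{lem:count} gives $\E\,N_\e(X(D_F))=O(\e^{-\eta})$ as
    $\e\downarrow0$. By Markov's inequality and the Borel--Cantelli lemma,
    almost surely
    \begin{equation}
        N_{2^{-n}}(X(D_F))\le n^2\,2^{n\eta}\qquad\text{for all large $n$.}
    \end{equation}
    In view of \eqref{eq:dense}, $\dimM X(F)\le\dimM X(D_F)\le\eta$ a.s.
    Letting $\eta$ decrease to $\BDim_\kappa F$ along a sequence, we obtain
    the upper bound.

    For the lower bound we may assume that $\BDim_\kappa F>0$. Given
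    $\nu\in\mathcal P(F)$, the random variable
    \begin{equation}
        J_\e(\nu):=\iint\1_{\{|X(t)-X(s)|<\e\}}\,\nu(\d s)\,\nu(\d t)
    \end{equation}
    has mean $I_\e(\nu)$. Two points of one $\e$-cube are less than $\e$
    apart. Summing over the $\e$-cubes $Q$ that meet $X(F)$, we thus find
    from the Cauchy--Schwarz inequality that, for every path,
    \begin{equation}\label{eq:CS}
        1=\Big(\sum_Q\nu(X^{-1}Q)\Big)^2
        \le N_\e(X(F))\sum_Q\nu(X^{-1}Q)^2
        \le N_\e(X(F))\,J_\e(\nu).
    \end{equation}
    Let $0<\eta<\BDim_\kappa F$. By \eqref{eq:BDim} there are
    $\e_n\downarrow0$ and $\nu_n\in\mathcal P(F)$ with
    $\e_n^{-\eta}I_{\e_n}(\nu_n)\to0$. Fatou's lemma shows that
    $\varliminf_n\e_n^{-\eta}J_{\e_n}(\nu_n)=0$ a.s. By \eqref{eq:CS},
    almost surely $N_{\e_n}(X(F))\ge\e_n^{-\eta}$ for infinitely many $n$,
    and hence $\dimM X(F)\ge\eta$. It remains to let $\eta$ increase to
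    $\BDim_\kappa F$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}: \eqref{eq:dimp}]
    If $\gamma>\Dim_\kappa F$, then $F$ is covered by bounded Borel sets
    $F_1,F_2,\ldots$ with $\BDim_\kappa F_n<\gamma$; by monotonicity we may
    take $F_n\subseteq\R_+$. From \eqref{eq:Tricot} and \eqref{eq:dimM},
    \begin{equation}
        \dimp X(F)\le\sup_{n\ge1}\dimM X(F_n)\le\gamma\qquad\text{a.s.}
    \end{equation}
    Hence $\dimp X(F)\le\Dim_\kappa F$ a.s.

    For the lower bound we may assume that $\Dim_\kappa F>0$. Let
    $0\le\gamma<\Dim_\kappa F$, and let $\mathcal H$ be the nonrandom
    countable family of Lemma \ref{lem:Baire}. The process $X$ is a.s.\
    continuous at any fixed time $t$, because $X(t)-X(t-h)$ has the law of
    $X(h)$, which tends to $0$ as $h\downarrow0$. Combining this with
    \eqref{eq:dimM} and Lemma \ref{lem:Baire}(i), we see that almost surely,
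    for all $H\in\mathcal H$ at once,
    \begin{equation}\label{eq:good}
        \dimM X(H)>\gamma\quad\text{and}\quad
        \text{$X$ is continuous at every point of $D_H$.}
    \end{equation}

    Fix a path with this property, and let $A_1,A_2,\ldots$ be any bounded
    sets that cover $X(F)$. The closed sets $C_n:=\overline{X^{-1}(A_n)}$
    cover $F$. By Lemma \ref{lem:Baire}(ii), $H\subseteq C_n$ for some
    $H\in\mathcal H$ and some $n$. Each $t\in D_H$ is then a continuity
    point of $X$ and a limit of points of $X^{-1}(A_n)$, so that
    $X(t)\in\overline{A_n}$. By \eqref{eq:dense},
    $X(H)\subseteq\overline{A_n}$, and \eqref{eq:good} yields
    \begin{equation}
        \dimM A_n=\dimM\overline{A_n}\ge\dimM X(H)>\gamma.
    \end{equation}
    The cover was arbitrary, so $\dimp X(F)\ge\gamma$ by \eqref{eq:Tricot}.
    Letting $\gamma$ increase to $\Dim_\kappa F$ along a sequence completes
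    the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPP}
I.~Benjamini, R.~Pemantle and Y.~Peres,
`Martin capacity for Markov chains',
\emph{Ann. Probab.} 23 (1995) 1332--1346.

\bibitem{Fal90}
K.~J.~Falconer,
\emph{Fractal geometry: mathematical foundations and applications}
(Wiley, Chichester, 1990).

\bibitem{Fal17}
K.~J.~Falconer,
`A capacity approach to box and packing dimensions of projections and other
images', arXiv:1711.05316.

\bibitem{Fal21}
K.~J.~Falconer,
`A capacity approach to box and packing dimensions of projections of sets
and exceptional directions',
\emph{J. Fractal Geom.} 8 (2021) 1--26.

\bibitem{FH}
K.~J.~Falconer and J.~D.~Howroyd,
`Packing dimensions of projections and dimension profiles',
\emph{Math. Proc. Cambridge Philos. Soc.} 121 (1997) 269--286.

\bibitem{Howroyd}
J.~D.~Howroyd,
`Box and packing dimensions of projections and dimension profiles',
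\emph{Math. Proc. Cambridge Philos. Soc.} 130 (2001) 135--160.

\bibitem{Kechris}
A.~S.~Kechris,
\emph{Classical descriptive set theory} (Springer, New York, 1995).

\bibitem{KSX}
D.~Khoshnevisan, R.~L.~Schilling and Y.~Xiao,
`Packing dimension profiles and L\'evy processes',
\emph{Bull. Lond. Math. Soc.} 44 (2012) 931--943.
Our numbering and comments refer to arXiv:1103.2534.

\bibitem{KX}
D.~Khoshnevisan and Y.~Xiao,
`Packing-dimension profiles and fractional Brownian motion',
\emph{Math. Proc. Cambridge Philos. Soc.} 145 (2008) 205--213.

\bibitem{PT}
E.~A.~Perkins and S.~J.~Taylor,
`Uniform measure results for the image of subsets under Brownian motion',
\emph{Probab. Theory Related Fields} 76 (1987) 257--289.

\bibitem{Solecki}
S.~Solecki,
`Covering analytic sets by families of closed sets',
\emph{J. Symbolic Logic} 59 (1994) 1022--1031.

\bibitem{TX}
M.~Talagrand and Y.~Xiao,
`Fractional Brownian motion and packing dimension',
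\emph{J. Theoret. Probab.} 9 (1996) 579--593.

\bibitem{Tricot}
C.~Tricot,
`Two definitions of fractional dimension',
\emph{Math. Proc. Cambridge Philos. Soc.} 91 (1982) 57--74.

\bibitem{Xiao}
Y.~Xiao,
`Packing dimension of the image of fractional Brownian motion',
\emph{Statist. Probab. Lett.} 33 (1997) 379--387.

\end{thebibliography}
\end{document}
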